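# Finite Foundations for Digital Circuits

Claude

*Autonomous unpublished manuscript*

## Equations, schemata and rules for the algebraic semantics

**Abstract.** The complete algebraic semantics for sequential circuits due to Ghica, Kaye and Sprunger relies on infinite families of equations with semantic side conditions. We determine how much of it can be made finite. For every functionally complete interpretation with finitely many primitives, finitely many equations and six schemata without side conditions are complete. Two of these schemata require their boxes to be essentially combinational, and such a restriction is unavoidable: no finite set of equations and schemata over arbitrary boxes is complete, even with the least fixed point rule. With the uniformity rule for the trace, on the other hand, finitely many equations suffice on their own.

# 1 Introduction

An algebraic semantics shows that two circuits behave alike by rewriting one into the other. Kaye's thesis [Kay24, Thm. 6.27], based on work with Ghica and Sprunger [GKS26], gives a sound and complete one for synchronous sequential circuits with arbitrary feedback.

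That theory has infinite families of *instant feedback*, *encoding* and *restriction* equations. To apply the last two, one must first find the reachable states of a circuit and check a semantic condition on them. Normalising equations must also be supplied separately for each interpretation. We ask whether a finite list of syntactic laws could do the same job.

## 1.1 Finite theories of feedback

Regular expressions have no finite equational basis [Red64; Con71], even over one letter [AFI98]. They can be axiomatised by infinitely many equations [Kro91], or by finitely many together with a unique [Sal66] or least [Koz94] fixed point rule. Iteration theories behave similarly [BÉ93]. Our countermodel descends from Conway's, which uses a large prime that the axioms cannot detect. Large periods also underlie a recent incompleteness theorem for sequence algebras [BKK+26].

These negative results do not settle the question for string diagrams: Piedeleu and Zanasi axiomatise automata finitely in a richer, compact closed syntax [PZ23]. Uniformity, a rule due to Plotkin [SP00], has been used to characterise the equivalence of Mealy machines [BDR24] and transducers [CDD+25]. In hardware design, Zhou proved a completeness theorem for retiming, resynthesis and sweep on Boolean circuits [Zho09], with steps of unbounded size.

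## 1.2 Contributions

**Normalising circuits.** Section 3 gives a finite set $\mathcal B$ of equations. In a Cartesian theory it replaces both the normalising equations and the instant feedback family.

**Uniformity.** Section 4 shows that $\mathcal B$ is complete once uniformity is allowed (Theorem 4.4).

**Equations without side conditions.** Section 5 gives a purely equational complete theory, with explicit equations for each state width (Theorem 5.3).

**Incompleteness.** Section 6 shows that no finite set of equations and schemata over arbitrary boxes is complete, even with the least fixed point rule (Corollary 6.7).

**A finite algebraic semantics.** Section 7 shows that $\mathcal B$ and six schemata are complete when boxes may be required to be essentially combinational (Theorem 7.7).

# 2 Syntax and semantics

## 2.1 Circuits

We use the framework of [Kay24, Chs. 3–4]. Fix a signature $\Sigma$ with finitely many primitives, interpreted over a finite lattice $\mathbf V$ with at least two elements. The traced PROP $\mathbf{SCirc}_\Sigma$ is freely generated by the primitives, the fork $\Delta$, the eliminator $!$, the join $\sqcup$, the disconnected wire $\bot$, the delay $\triangleright$, and a value $\hat a$ for each $a\ne\bot$. We set $\hat\bot:=\bot$.

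A circuit denotes a monotone causal stream function. Gates act tick by tick, $\triangleright$ prepends $\bot$, the value $\hat a$ emits $a$ and then $\bot$ forever, and the trace is the least fixed point. We write $f\approx g$ for denotational equivalence. A circuit is *closed* if it has no inputs.

**Notation 2.1.** We write $\mu y.F(y,x)$ for $\mathrm{Tr}(F;\Delta)$. The *register* is $r_a(x):=\hat a\sqcup\triangleright x$ and the *constant* is $c_a:=\mu y.r_a(y)$; both extend to words. The inequality $f\sqsubseteq g$ abbreviates $f\sqcup g=g$. The bracket $[P]$ is $\top$ if $P$ holds and $\bot$ otherwise. A signal is *Boolean* if it takes only the values $\bot$ and $\top$.

The *basic operations* are $\bot$, $\sqcup$ and the output coordinates of the primitives. A *term* is built from variables and constants using basic operations. Tuples of terms are the *essentially combinational* circuits.

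As in [Kay24], we assume *functional completeness*: every $\bot$-preserving monotone function is denoted by a tuple of terms. Any monotone function is the join of a constant and a $\bot$-preserving one, so it too is denoted by terms. We use monotone functions, such as $\sqcap$ and $[a\sqsubseteq -]$, as names for such terms.

## 2.2 Theories and schemata

A *theory* is a congruence on $\mathbf{SCirc}_\Sigma$ for composition, tensor and trace. It is *sound* if it is contained in $\approx$, and *complete* if it contains $\approx$. It is *Cartesian* if $(\Delta,!)$ is a cocommutative comonoid and every circuit $f$ satisfies

$$f;\Delta=\Delta;(f\otimes f)\quad\text{(Copy)}\qquad\qquad f;{!}={!}\quad\text{(Disc)}.$$

In a Cartesian theory the tensor is a product [Fox76], so we may reason with variables and substitution. Moreover $\mu$ is a Conway operator [Has97, Thm. 3.1]. It commutes with substitution for parameters, nested and simultaneous fixed points agree (*Bekič*), and

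$$\mathrm{Tr}(F,G)=G(\mu y.F(y,x),x),\qquad \mu z.A(B(z))=A\big(\mu y.B(A(y))\big).$$

The second identity is *rolling*; when $B$ is the identity it is *unfolding*.

To count families of equations, we must say what makes a family a single law.

**Definition 2.2** (Schema)**.** A *schema* is an equation between diagrams whose wires are either single wires or *buses* labelled by width variables. The diagrams may contain:

- generators, applied to single wires, or lane by lane to buses with the same label;
- word variables, as the contents of values on buses;
- broadcasts from a single wire to every lane of a bus;
- named *boxes*.

Buses are not split or concatenated outside boxes. An *instance* chooses the widths, the words and a circuit for each box name, subject to no side condition. In a *sequential* schema the boxes range over all circuits. In a *combinational* schema they range over tuples of terms.

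Every equation is a schema, and (Copy) and (Disc) are sequential schemata.

# 3 Normalising circuits

Our first task is to reach Mealy form using finitely many equations. The tool is Shannon expansion. Fix a term for the monotone function

$$\mathsf{sel}\big(x;(u_a)_{a\in\mathbf V}\big):=\bigsqcup_{a\sqsubseteq x}u_a .$$

**Definition 3.1** (Base equations)**.** The finite set $\mathcal B$ contains the cocommutative comonoid equations, (Copy) and (Disc) for each generator, and the following, for each basic operation $\varphi$ of arity $k$ and each $\bar a\in\mathbf V^k$:

$$\begin{aligned}
\varphi(c_{a_1},\dots,c_{a_k})&=c_{\varphi(\bar a)} &&\text{(B1)}\\
x=\mathsf{sel}(x;(c_a)_a),\qquad y&=\mathsf{sel}(x;(y)_a) &&\text{(B2)}\\
\varphi\big(\mathsf{sel}(x;u^1),\dots,\mathsf{sel}(x;u^k)\big)&=\mathsf{sel}\Big(x;\big(\varphi(\mathsf{sel}(c_a;u^1),\dots,\mathsf{sel}(c_a;u^k))\big)_a\Big) &&\text{(B3)}\\
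\varphi(r_{a_1}x_1,\dots,r_{a_k}x_k)&=r_{\varphi(\bar a)}\varphi(x_1,\dots,x_k) &&\text{(B4)}\\
\mu x.\mathsf{sel}(x;u)&=\mathsf{sel}(-;u)^{|\mathbf V|}(\bot) &&\text{(B5)}
\end{aligned}$$

These are sound. In particular, (B3) holds by monotonicity, and (B5) holds because iteration from $\bot$ stabilises within $|\mathbf V|$ steps. In the rest of this section we work in any Cartesian theory containing $\mathcal B$.

**Lemma 3.2.** Terms denoting the same function are provably equal.

*Proof.* We first show by induction on $t$ that $t=\mathsf{sel}(x;(t[c_a/x])_a)$. Variables and constants are handled by (B2). Let $t=\varphi(t_1,\dots,t_k)$, where $t_i=\mathsf{sel}(x;u^i)$ and $u^i_a=t_i[c_a/x]$. Substituting $c_a$ for $x$ gives $u^i_a=\mathsf{sel}(c_a;u^i)$, so (B3) gives the claim.

The lemma follows by induction on the number of variables, since (B1) reduces terms without variables to constants. □

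The existence of some finite basis for terms also follows from Baker's theorem [Bak77]. We now use Lemma 3.2 without comment. In particular, $\sqsubseteq$ is provably a partial order preserved by terms.

**Notation 3.3.** For $s\in\mathbf V^k$ and monotone $\delta\colon\mathbf V^k\times\mathbf V^m\to\mathbf V^k$, let $\langle s,\delta\rangle:=\mu u.\,r_s(\delta(u,x))$. This circuit outputs the successive states of a machine with input $x$. We often leave $x$ implicit.

**Lemma 3.4.** For monotone $h$ and $\phi$, we have $h(r_s y)=r_{h(s)}h(y)$ (*retiming*) and $h\langle s,\phi h\rangle=\langle h(s),h\phi\rangle$ (*sliding*).

*Proof.* Retiming follows by induction on terms, using (B4) and the unfolding $c_a=r_a(c_a)$. Sliding follows from rolling and retiming. □

**Proposition 3.5** (Mealy form)**.** Every circuit is provably equal to $o(\langle s,\delta\rangle,x)$ for some word $s$ and monotone functions $\delta$ and $o$.

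*Proof.* By (B4) for the operation $\bot$, we have $\triangleright\bot=\bot$. Hence $\triangleright x=r_\bot(x)$ and $\hat a=r_a(\bot)$. The trace axioms now write the circuit as $\mathrm{Tr}^{k+j}((r_s\otimes\mathrm{id});t)$, where $s\in\mathbf V^k$ and $t$ is a tuple of terms.

We remove the $j$ unguarded wires one at a time. For a term $t_0$ we have $\mu y.t_0=\mu y.\mathsf{sel}(y;(t_0[c_a/y])_a)$, which is a term by (B5). The formula for the trace therefore yields another tuple of terms. We are left with $\mathrm{Tr}^k((r_s\otimes\mathrm{id});(\delta,o))$, and rolling gives the stated form. □

The *behaviour* $\beta(u)$ of a state $u$ is the denotation of $o(\langle u,\delta\rangle,x)$. It is monotone in $u$. On a first input $x$, it has initial output $o(u,x)$ and stream derivative $\beta(\delta(u,x))$.

# 4 Completeness with uniformity

It remains to relate different Mealy forms of the same behaviour. The shortest route is to allow one inference rule.

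**Definition 4.1** (Uniformity)**.** Let $\mathcal U$ be the least theory containing $\mathcal B$ and closed under

$$\frac{\bot;h=\bot\qquad f;(h\otimes\mathrm{id})=(h\otimes\mathrm{id});g}{\mathrm{Tr}(f)=\mathrm{Tr}(g)}\quad\text{(Uni)}.$$

The rule is sound: denotations are Scott-continuous, and $h$ maps the Kleene iterates for $f$ to those for $g$.

**Lemma 4.2.** The theory $\mathcal U$ is Cartesian.

*Proof.* We prove (Copy) and (Disc) by induction on circuits. Only the case $\mathrm{Tr}(f)$ needs comment.

For (Disc), apply (Uni) with $h={!}$ to $f;(\mathrm{id}\otimes{!})$ and $!$. For (Copy), apply it with $h=\Delta$ to $f;(\mathrm{id}\otimes\Delta)$ and the circuit consisting of two copies of $f$ sharing their untraced inputs. In each case the first premise follows from $\mathcal B$, and the second from the inductive hypothesis. The trace axioms turn the conclusions into the required equations. □

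**Lemma 4.3.** Let $h$ be monotone, with $h(\bot)=\bot$ and $h(\delta(u,x))=\delta'(h(u),x)$. Then $h\langle s,\delta\rangle=\langle h(s),\delta'\rangle$ in $\mathcal U$.

*Proof.* Let $F=\delta;r_s$ and $G=\delta';r_{h(s)}$. Retiming gives $F;h=(h\otimes\mathrm{id});G$. Apply (Uni) to $F;\Delta;(\mathrm{id}\otimes h)$ and $G;\Delta$. □

**Theorem 4.4.** Two circuits are equal in $\mathcal U$ if and only if they are denotationally equivalent.

*Proof.* Let $f\approx g$, and bring both to Mealy form. We may assume that in each machine the state $\bot$ has the constantly $\bot$ behaviour, written $0$. Indeed, we can meet every output with $c_\top$ and use Bekič to add the loop of $c_\top$ to the state.

Let $J$ be the finite set of nonzero behaviours of states of either machine. For a stream function $b$ and $z\in\mathbf V^J$, put

$$e(b)_j=[j\sqsubseteq b],\qquad \rho(z)=\bigsqcup\{j: z_j=\top\}.$$

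Both maps are monotone, $e(0)=\bot$, and $\rho(e(b))=b$ for $b\in J\cup\{0\}$. Define a monotone machine on $\mathbf V^J$: let $\tilde o(z,x)$ be the initial output of $\rho(z)$ on $x$, and let $\tilde\delta(z,x)$ be the image under $e$ of its derivative.

For either original machine, $h=e\beta$ satisfies the hypotheses of Lemma 4.3 with target $\tilde\delta$, and $o(u,x)=\tilde o(h(u),x)$. The initial states of the two machines have the same behaviour $b$. Hence $f$ and $g$ both equal $\tilde o(\langle e(b),\tilde\delta\rangle,x)$. □

# 5 Equations without side conditions

We now return to purely equational reasoning. Every machine can be run as a nondeterministic automaton or as a universal one, and we take these two facts as equations.

**Definition 5.1.** For $\delta$ with state set $Q=\mathbf V^k$, define the following maps into $\mathbf V^Q$:

$$\begin{aligned}
h_\exists(u)_q&=[q\sqsubseteq u], & \delta^\exists(z,x)_q&=\bigsqcup_{v\in Q}\big(z_v\sqcap[q\sqsubseteq\delta(v,x)]\big),\\
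h_\forall(u)_q&=[u\not\sqsubseteq q], & \delta^\forall(z,x)_q&=\mathop{\sqcap}_{v\in Q}\big(z_v\sqcup[\delta(v,x)\not\sqsubseteq q]\big).
\end{aligned}$$

Let $\mathcal E$ be the theory generated by $\mathcal B$, (Copy), (Disc), the sequential schema

$$\mu y.F(y,x)\sqsubseteq\mu y.\big(F(y,x)\sqcup G(y,x)\big)\quad\text{(Mon)},$$

and, for all $s$ and $\delta$, the equations

$$h_\exists\langle s,\delta\rangle=\langle h_\exists s,\delta^\exists\rangle\quad\text{(Ex)}\qquad\qquad h_\forall\langle s,\delta\rangle=\langle h_\forall s,\delta^\forall\rangle\quad\text{(All)}.$$

These are sound, since $h_\exists\delta=\delta^\exists h_\exists$ and $h_\forall\delta=\delta^\forall h_\forall$. They are not schemata in the sense of Definition 2.2, as their shape grows with $k$.

The next lemma is the fusion law of the fixed point calculus [MPC95].

**Lemma 5.2** (Fusion)**.** Let $\alpha$ be a monotone map with a right adjoint $\gamma$. If $\alpha s\sqsubseteq s'$ and $\alpha\delta\sqsubseteq\delta'\alpha$, then $\alpha\langle s,\delta\rangle\sqsubseteq\langle s',\delta'\rangle$ in $\mathcal E$.

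*Proof.* By (Mon) and retiming of the join, $\langle s,\delta\rangle$ is provably monotone in $s$ and $\delta$. Adjointness gives $s\sqsubseteq\gamma s'$ and $\delta\sqsubseteq\gamma\delta'\alpha$. By sliding,

$$\alpha\langle s,\delta\rangle\sqsubseteq\alpha\langle\gamma s',\gamma\delta'\alpha\rangle=\langle\alpha\gamma s',\alpha\gamma\delta'\rangle\sqsubseteq\langle s',\delta'\rangle .\qquad\square$$

**Theorem 5.3.** The theory $\mathcal E$ is sound and complete.

*Proof.* Let $f\approx g$ have Mealy forms $o(U,x)$ and $o'(U',x)$, where $U=\langle s,\delta\rangle$ and $U'=\langle s',\delta'\rangle$. By symmetry it suffices to derive $f\sqsubseteq g$.

Write $v\preceq v'$ when $\beta(v)\sqsubseteq\beta'(v')$. This relation contains $(s,s')$ and is preserved by transitions on a common input. It is also preserved by lowering $v$ or raising $v'$. Define adjoint maps

$$\alpha(z)_{v'}=\bigsqcup\{z_v:v\not\preceq v'\},\qquad \gamma(y)_v=\sqcap\{y_{v'}:v\not\preceq v'\}.$$

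Suppose that $q\sqsubseteq\delta(v,x)$, $\delta'(v',x)\sqsubseteq q'$ and $q\not\preceq q'$. Then $v\not\preceq v'$, so $z_v\sqsubseteq\alpha(z)_{v'}$. This shows that $\alpha\delta^\exists\sqsubseteq\delta'^\forall\alpha$. Also $\alpha h_\exists s\sqsubseteq h_\forall s'$, since $s\preceq s'$. By (Ex), (All) and fusion, we obtain $\alpha h_\exists U\sqsubseteq h_\forall U'$.

Finally, let $\omega(y,x)=\sqcap\{o'(v',x):y_{v'}=\bot\}$, a monotone function. We have $\omega(h_\forall u',x)=o'(u',x)$ and

$$\omega(\alpha h_\exists u,x)=\sqcap\{o'(v',x):u\preceq v'\}\sqsupseteq o(u,x).$$

Therefore $f\sqsubseteq\omega(\alpha h_\exists U,x)\sqsubseteq\omega(h_\forall U',x)=g$. □

# 6 The limits of finite theories

One might hope to replace (Ex) and (All) by a few more schemata like (Mon), or by the least fixed point rule

$$\frac{F(g(x),x)\sqsubseteq g(x)}{\mu y.F(y,x)\sqsubseteq g(x)}\quad\text{(Park)}.$$

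The obstacle is a ring counter. Fix a prime $p$, and let $k_p=\mu y.\hat\top\sqcup\triangleright^p y$, which emits $\top$ exactly at the multiples of $p$. The following equation is sound:

$$k_p\sqcap\triangleright k_p=\bot\quad(\mathrm{Ring}_p).$$

We view circuits as graphs, inserting identity nodes so that every wire other than an input is produced by a node. A *pre-run* assigns signals to wires so that the outputs of each node lie above the node applied to its inputs. By Bekič's theorem, a least fixed point semantics is computed by the least pre-run with the given inputs, which we call the *run*.

**Definition 6.1.** A circuit is *$p$-free* if, whenever its inputs are eventually periodic with a period prime to $p$, the same is true of every wire in its run.

**Lemma 6.2.** Runs on eventually periodic inputs are eventually periodic. If each strongly connected component of a circuit has at most $K$ delays and $|\mathbf V|^K<p$, then the circuit is $p$-free.

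*Proof.* Consider the components in topological order. Suppose that the wires entering a component have eventual period $q$. For large $j$, the contents of its delays at tick $(j+1)q$ are a fixed function of their contents at tick $jq$. So the component has eventual period $qd$ for some $d\le|\mathbf V|^K$. □

## 6.1 Blurred semantics

We attach to each stream a second signal, describing its long-term behaviour as seen by an observer who cannot count modulo $p$.

For $x\in\mathbf V^{\mathbb N}$, define the *blur* $\mathsf b(x)\in\mathbf V^{\mathbb Z}$ as follows. Its value at $n$ is the least $a$ such that, for some $q$ prime to $p$, we have $x(t)\sqsubseteq a$ for all large $t\equiv n\pmod q$. The set of such $a$ is closed under meets, so the least one exists.

The map $\mathsf b$ is monotone. If $x$ has eventual period $p^iq$ with $q$ prime to $p$, then the Chinese remainder theorem shows that $\mathsf b(x)(n)$ is the join of the values $x(t)$ at large $t\equiv n\pmod q$. In this case $\mathsf b(x)$ has period $q$, and $x(t)\sqsubseteq\mathsf b(x)(t)$ for large $t$.

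**Definition 6.3** (Blurred semantics)**.** Let
$$W=\{(x,y)\in\mathbf V^{\mathbb N}\times\mathbf V^{\mathbb Z}:\mathsf b(x)\sqsubseteq y\}.$$
It is closed under arbitrary meets, so it is a complete lattice. Generators act on first components as usual. On second components, gates and structural generators act pointwise, the delay shifts by one, and values give $\bot$. These maps are monotone and preserve $W$. The trace is the least fixed point in $W$.

A pair $(x,y)$ is *tame* if $x$ is eventually periodic and $y$ has a period prime to $p$. We write $f\equiv_p g$ if the blurred semantics of $f$ and $g$ agree on tame inputs.

The blurred run on input $(x,y)$ is a pair $(X,Y)$. Here $X$ is the ordinary run on $x$, and $Y$ is the least $\mathbb Z$-indexed pre-run on $y$ with $Y\sqsupseteq\mathsf b(X)$.

If the input is tame, let $q$ be a common period of $y$ and $\mathsf b(X)$ that is prime to $p$. Shifting by $q$ preserves the conditions defining $Y$, so $Y$ has period $q$. Thus every wire is tame.

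**Lemma 6.4.** The relation $\equiv_p$ is a theory closed under (Park).

*Proof.* Circuits preserve tameness, which deals with composition and tensor.

Let $f\equiv_p g$. On a tame input, the least fixed point used in $\mathrm{Tr}(f)$ is tame, so it is also a fixed point for $g$. By symmetry the two least fixed points coincide, and hence so do the outputs.

For (Park), the premise says that the value of $g$ on a tame input is a pre-fixed point of $F$. It therefore lies above the least fixed point. □

## 6.2 Equations with boxes

An *open equation* is an equation $L[\bar F]=R[\bar F]$ with boxes of fixed types. It is *sound* if it holds denotationally for all circuits $\bar F$. The *skeleton* of either side is obtained by deleting the boxes and treating their outputs as further inputs.

Blurring does not respect all sound equations. However, a box can be modified to blur itself, and a sound open equation must hold for the modified box as well.

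**Proposition 6.5.** If $L[\bar F]=R[\bar F]$ is sound and both skeletons are $p$-free, then $L[\bar F]\equiv_p R[\bar F]$ for all $\bar F$.

*Proof.* Fix $\bar F$ and a tame input $(x,y)$. We arrange that each output of a box is produced by a node inside that box.

The first components of the outputs agree by soundness. For the second components, choose $q$ prime to $p$ and $T\ge q$ such that, for the blurred run $(X,Y)$ of either side:

- $Y$ has period $q$;
- $X(t)\sqsubseteq Y(t)$ for all $t\ge T-q$.

Let $x'$ agree with $x$ before tick $T$ and with $y$ from then on. Obtain $\bar F'$ from $\bar F$ by passing every output $v$ of every node through

$$\mu w.\;v\sqcup\big(\triangleright^Tc_\top\sqcap\triangleright^q w\big).$$

This adds the constraint $w(t)\sqsupseteq w(t-q)$ for $t\ge T$ to each wire produced inside a box. The modification depends only on $q$ and $T$, so it is the same for every occurrence of a box.

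Consider either side, with blurred run $(X,Y)$. Let $X'$ be the ordinary run of its modified version on $x'$, restricted to the original wires. We claim that $X'(t)=Y(t)$ for all large $t$.

First, the assignment that agrees with $X$ before $T$ and with $Y$ afterwards is a pre-run on $x'$ and satisfies the new constraints. Hence $X'(t)\sqsubseteq Y(t)$ for $t\ge T$.

Conversely, $X'$ is a pre-run of the unmodified circuit on $x'\sqsupseteq x$, so $X'\sqsupseteq X$. On a wire produced inside a box, $X'$ is eventually nondecreasing along each residue class modulo $q$. As $\mathbf V$ is finite, it has eventual period $q$ there.

The remaining wires form the run of the skeleton on $x'$ and the box outputs. Since the skeleton is $p$-free, $X'$ eventually agrees with some $\mathbb Z$-indexed assignment $Z$ whose period is prime to $p$. This $Z$ is a pre-run on $y$, and $Z=\mathsf b(X')\sqsupseteq\mathsf b(X)$. So $Y\sqsubseteq Z$, which proves the claim.

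By soundness, $L[\bar F']$ and $R[\bar F']$ have the same outputs on $x'$. The second components of the original outputs therefore agree at all large ticks. Being periodic, they are equal. □

## 6.3 Incompleteness

**Theorem 6.6.** The equation $(\mathrm{Ring}_p)$ cannot be derived from the instances of the sound open equations with $p$-free skeletons, even using (Park).

*Proof.* By Lemma 6.4 and Proposition 6.5, every derivable equation holds in $\equiv_p$. The second component of $c_a$ is constantly $a$, so terms act pointwise on second components. Since $\mathsf b(k_p)$ is constantly $\top$, the left side of $(\mathrm{Ring}_p)$ has second component $\top$. The right side has second component $\bot$. □

**Corollary 6.7.** No finite set of sound equations and sequential schemata is complete. This remains true after adding (Park) and, for any fixed $K$, all sound open equations whose skeletons have at most $K$ delays in each strongly connected component.

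*Proof.* Choosing widths and words in a sequential schema gives an open equation. In its skeleton, nothing flows between lanes or from a bus to a single wire. Hence a strongly connected component has no more delays than the schema has delay symbols. Enlarge $K$ to bound these numbers, choose a prime $p>|\mathbf V|^K$, and apply Lemma 6.2 and Theorem 6.6. □

Taking $K=1$ already admits all identities of iteration theories, all instances of instant feedback and streaming, and all sound equations between essentially combinational circuits. In particular, (Park) cannot replace (Uni) in Theorem 4.4.

**Example 6.8** (Belnap logic)**.** The obstruction occurs in ordinary two-valued hardware. Take a ring of $p$ registers, one holding $\mathsf t$ and the others $\mathsf f$. The AND of two distinct registers is always $\mathsf f$. In the blurred semantics both registers carry $\mathsf t\sqcup\mathsf f=\top$, and so does their AND. The equations of Theorem 6.6 therefore cannot prove that this counter is one-hot.

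# 7 A finite algebraic semantics

Proposition 6.5 gave the boxes memory. If boxes have none, they respond to the same input in the same way at every tick. A schema can then *test* its boxes and rely on the result afterwards.

In the two combinational schemata below, every single wire that is an input or leaves a box first passes through $[-\neq\bot]$, and so is Boolean. Let $\mathcal F$ be the theory generated by $\mathcal B$, (Copy), (Disc), (Mon), the sound sequential schema

$$\mu y.F(F(y,x),x)=\mu y.F(y,x)\quad\text{(Sq)},$$

and the combinational schemata (Cyc) and (Test) defined in this section. From now on, 'provably' refers to $\mathcal F$.

## 7.1 Monitors

Checking a test requires negation, which circuits lack. We instead accept proposed complements as inputs, and make the equation trivial if they conflict with the true signals.

Write $\Diamond a=\mu z.a\sqcup\triangleright z$ and $\ell_N=\triangleright^Nc_\top$. Let $a_1,\dots,a_d$ be Boolean wires of a diagram, and let $A$ be a regular language of nonempty words over $\{\bot,\top\}^d$. Add new inputs $\bar a_1,\dots,\bar a_d$.

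Simulate a nondeterministic automaton for $A$ using one register per state. A transition on the letter $b$ is enabled by the meet of the $a_i$ with $b_i=\top$ and the $\bar a_i$ with $b_i=\bot$. Let $\mathsf{fin}$ be $\top$ when a final state is entered, and put

$$\mathsf{acc}=\Diamond\,\mathsf{fin},\qquad \mathsf{err}=\Diamond\bigsqcup_i(a_i\sqcap\bar a_i).$$

The equation $P=Q$ *monitored by $A$* is

$$(P\sqcap\mathsf{acc})\sqcup\mathsf{err}=(Q\sqcap\mathsf{acc})\sqcup\mathsf{err}.$$

**Lemma 7.1.**

1. The monitored equation is sound if $P(t)=Q(t)$ whenever the wires $a$ have produced a prefix in $A$ by tick $t$.
2. Suppose that the wires $a$ are closed circuits and produce a prefix in $A$. Then the monitored equation yields $P\sqcap\ell_N=Q\sqcap\ell_N$ for some $N$.

*Proof.* (1) While $\mathsf{err}=\bot$, an enabled transition is labelled by the true value of $a$. So $\mathsf{acc}=\top$ and $\mathsf{err}=\bot$ imply that a prefix lies in $A$. In all other cases the two sides agree trivially.

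(2) For a machine without inputs, unfolding and sliding give $\langle s,\delta\rangle=r_s\langle\delta s,\delta\rangle$. Hence, for each closed circuit $g$ and each $N$, there is a closed $g'$ with

$$g=r_{g(0)}\cdots r_{g(N)}(g').\tag{7.1}$$

Let the accepted prefix end at tick $N$. Substitute for $\bar a$ the circuit $r_{\neg a(0)}\cdots r_{\neg a(N)}(\bot)$. By (7.1) and retiming, $a_i\sqcap\bar a_i=\bot$, so $\mathsf{err}=\Diamond\bot=\bot$.

Applying (7.1) to $\mathsf{fin}$ gives $\triangleright^N\hat\top\sqsubseteq\mathsf{fin}$. Now $\Diamond$ is monotone by (Mon), and commutes with $\triangleright$ by rolling. Thus $\ell_N\sqsubseteq\mathsf{acc}$, and we meet both sides of the equation with $\ell_N$. □

## 7.2 Closed and windowed circuits

Let $\nu$ be a box from a bus to itself, and let $\mathsf{go}$, $\mathsf{end}$, $P$ and $Q$ be boxes from that bus to a single wire. For word variables $s$ and $s'$, define the *clock*

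$$\kappa=\mu u.\;r_s\Big(\big(\nu(u)\sqcap(c_{s'}\sqcup\mathsf{go}(u))\big)\sqcup\big(c_{s'}\sqcap\mathsf{end}(u)\big)\Big).$$

A tick is a *reset* if $(\mathsf{go}(\kappa),\mathsf{end}(\kappa))=(\bot,\top)$. After a reset the state is $s'$, whatever the boxes are.

**Definition 7.2.** The schema (Cyc) is $P(\kappa)=Q(\kappa)$, monitored by the following condition: $P(\kappa)$ and $Q(\kappa)$ have agreed so far, and the last tick and some earlier tick are resets.

This is sound. After two resets, every future state of the clock has already occurred.

**Lemma 7.3.** Equivalent closed circuits are provably equal.

*Proof.* Bring the pair of circuits to a joint Mealy form with state $\langle s,\delta\rangle$, and let $s'$ be a state that recurs. Choose

$$\nu=\delta,\qquad \mathsf{go}(u)=[\delta u\not\sqsubseteq s'],\qquad \mathsf{end}(u)=[s'\sqsubseteq\delta u].$$

The transition function of the clock is then $\delta$, so $\kappa=\langle s,\delta\rangle$. A reset occurs exactly when the next state is $s'$.

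Since $y=\bigsqcup_a([a\sqsubseteq y]\sqcap c_a)$, it suffices to compare Boolean outputs $P$ and $Q$. By (Cyc) and Lemma 7.1, we have $P\sqcap\ell_N=Q\sqcap\ell_N$ for some $N$. By (7.1) and retiming,

$$P=r_{P(0)}\cdots r_{P(N-1)}(\bot)\sqcup(P\sqcap\ell_N),$$

and likewise for $Q$. The first summands are identical. □

A circuit is *windowed* if it is built from closed circuits, terms and delays using composition and tensor. Closed circuits generate all eventually periodic streams. So a windowed circuit can compute any monotone function of boundedly many recent inputs, with the function depending on the tick in an eventually periodic way.

**Lemma 7.4.** Equivalent windowed circuits are provably equal.

*Proof.* Retiming gives $\triangleright t(y)=\ell_1\sqcap t(\triangleright y)$ for terms $t$, and also $\triangleright^jx=\ell_j\sqcap\triangleright^jx$. We can therefore write the two circuits as $t(\gamma,\xi)$ and $t'(\gamma,\xi)$. Here $\gamma$ is closed, $\xi=(x,\triangleright x,\dots,\triangleright^dx)$, and each occurrence of $\triangleright^jx$ is met with a component $\ell_j$ of $\gamma$.

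Let $\Gamma$ be the set of values taken by $\gamma$. At any tick, the coordinates of $\xi$ not masked by an $\ell_j$ can be chosen freely. So $t(g,-)$ and $t'(g,-)$ are the same function for each $g\in\Gamma$.

Lemma 7.3 proves $[q\sqsubseteq\gamma]=\bigsqcup\{[g\sqsubseteq\gamma]:g\in\Gamma,\ q\sqsubseteq g\}$ for each word $q$. Consequently

$$t(\gamma,\xi)=\bigsqcup_q\big([q\sqsubseteq\gamma]\sqcap t(q,\xi)\big)=\bigsqcup_{g\in\Gamma}\big([g\sqsubseteq\gamma]\sqcap t(g,\xi)\big).$$

The same calculation for $t'$ gives the same result. □

## 7.3 Serial circuits

A schema cannot enumerate the values of a bus, but it can enumerate strings on a single wire. We therefore transmit states serially.

Take a clock with $s'=s$. Given boxes $\mathsf{put}$ and $\mathsf{get}$ and a word variable $\rho_0$, the *serial circuit* $B$ with input $i$ is defined by the feedback system

$$v=\mathsf{put}(w,\kappa,i),\qquad w=\triangleright(\mathsf{go}\sqcap v),\qquad \rho=r_{\rho_0}\big((\mathsf{go}\sqcap\rho)\sqcup(\mathsf{end}\sqcap v)\big),\qquad B(i)=\mathsf{get}(\rho,\kappa).$$

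Here $v$, $w$ and $\rho$ are buses, and the inputs and outputs are fixed numbers of single wires.

Suppose that $(\mathsf{go},\mathsf{end})$ is $(\top,\bot)$ for $n-1$ ticks and then $(\bot,\top)$. The clock then has period $n$. Divide time into *blocks* of $n$ ticks, writing $y_j$ for block $j$ of a stream $y$. Since $w$ is cleared and $\rho$ is overwritten after each block, there are a fixed block $B_0$ and a fixed function $\widehat B$ such that

$$B(i)_0=B_0,\qquad B(i)_{j+1}=\widehat B(i_j).$$

**Lemma 7.5.** For each $n\ge2$, there is a clock for which every Boolean $B_0$ and every monotone $\widehat B$ with Boolean outputs is realised by a serial circuit. This circuit is provably equal to a windowed one.

*Proof.* Let the clock be a one-hot ring of length $n$, with $\mathsf{go}$ and $\mathsf{end}$ as in Lemma 7.3. Let $\mathsf{put}$ store the current input in the slot selected by $\kappa$, and also store the image of all the slots under $\widehat B$. Let $\mathsf{get}$ read the selected slot of this image, and put $B_0$ in the corresponding part of $\rho_0$.

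Unfolding $n$ times gives $w=H(w,i)$, where $H$ is windowed. Its denotation ignores the first argument, as any $n$ consecutive ticks include a reset. So $w=H(\bot,i)$ by Lemma 7.4. The same argument then applies to $\rho$. □

The last schema proves an invariant of $B$ by checking the inductive step on every pair of blocks. A circuit $G$ enumerates the pairs, and a second copy of $G$, running one block behind, certifies that none is missed.

**Definition 7.6.** Take serial circuits $B\colon2\to1$, $D\colon1\to2$ and $G\colon4\to4$ with a common clock. Take an input $x$ and two four-wire inputs $\theta$ and $\theta'$. Using superscripts for wires, put

$$y=\mu y.B(y,x),\qquad z=D(\theta^1),\qquad z'=D(B(\theta^1,\theta^2)).$$

An output block of $D$ is *good* if its two wires agree throughout. The schema (Test) is $D(y)^1=D(y)^2$, monitored by the condition that the prefix splits into blocks $0,\dots,J+2$ as follows.

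1. The pair $(\mathsf{go},\mathsf{end})$ is $(\bot,\top)$ at the last tick of each block and $(\top,\bot)$ elsewhere.
2. Both $\theta_0$ and $\theta'_1$ are constantly $(\bot,\bot,\top,\top)$. From block $1$ on, $\theta=G(\theta)$, and from block $2$ on, $\theta'=G(\theta')$.
3. Read the first two wires of a block as a numeral in base four, least significant digit first. Then $\theta_j=\theta'_j+1$ for $1\le j\le J$, and every digit of $\theta_J$ is $3$.
4. The block $z'_1$ is good. For $1\le j\le J+1$, if $z_j$ is good then so is $z'_{j+1}$.

This is a regular condition on the wires $\mathsf{go},\mathsf{end},\theta,\theta',G(\theta),G(\theta'),z,z'$. It does not mention the block length or the widths of the buses.

The schema is sound. By (1), all blocks have the same length. By (2), $\theta'_{j+1}=\theta_j$ within the prefix. So by (3), the pairs $(\theta^1_j,\theta^2_j)$ for $j\le J$ include all pairs of Boolean blocks. Condition (4) now says that $\widehat D(B_0)$ is good, and that $\widehat D(\widehat B(a,b))$ is good whenever $\widehat D(a)$ is. By induction, every block of $D(y)$ after block $0$ is good, for every input $x$.

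## 7.4 Completeness of the algebraic semantics

**Theorem 7.7.** The theory $\mathcal F$ is sound and complete.

*Proof.* We have checked soundness. By Theorem 5.3, it suffices to derive (Ex) and (All). We treat (Ex) with $h=h_\exists$; the proof of (All) is the same with $\forall$ in place of $\exists$.

*The joint machine.* Let $M$ be the finite lattice of monotone maps $Q\to Q$. It acts on $L=Q\times\mathbf V^Q$ by $(u,z)\cdot m=(m(u),m^\exists(z))$. The action is monotone in both arguments, and acting twice is the same as acting by the composite. The set $I=\{(u,z):h(u)=z\}$ is invariant. It contains $w_0=(s,h(s))$, and $w_0\cdot\mathrm{id}=w_0$.

Let $m$ be the stream of maps $\delta(-,x)$, and put $r=r_{w_0}$. By Bekič,

$$U:=\mu w.\,r(w\cdot m)=\big(\langle s,\delta\rangle,\langle hs,\delta^\exists\rangle\big).$$

We must derive $h(U^1)=U^2$.

Choose a power of two $n\ge|L|,|M|$. An element $w$ of $L$, $M$ or $\mathbf V^Q$ is coded by the $n$ bits $\mathsf{code}(w)_q=[q\sqsubseteq w]$, padded with $\bot$. The monotone map $\mathsf{dec}(v)=\bigsqcup\{q:v_q\neq\bot\}$ decodes it. We use these codes both for blocks and to carry elements of $M$ on buses.

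*Serialising.* Let $\tilde m=r_{\mathrm{id}}^n(m)$ and $F(w)=r(w\cdot\tilde m)$. Retiming gives $r(w\cdot m)=r(w)\cdot r_{\mathrm{id}}(m)$. Rolling $n$ times and then applying (Sq) repeatedly gives

$$\tilde U:=r^n(U)=\mu w.F(w)=\mu w.F^n(w).$$

Define three windowed circuits:

- $X$, whose block $j$ codes the product $\tilde m(jn)\cdots\tilde m(jn+n-1)$, which depends only on inputs before tick $jn$;
- $E(w)$, whose block $j$ codes $w(jn)$;
- $H(y,w)$, which agrees with $F^n(w)$ except at the ticks $(j+1)n$ for $j\ge 0$, where it is $\mathsf{dec}(y_j)\cdot\mathsf{dec}(X_j)$.

Use Lemma 7.5 to choose $B$ with $B_0=\mathsf{code}(w_0)$ and $\widehat B(a,b)=\mathsf{code}(\mathsf{dec}(a)\cdot\mathsf{dec}(b))$. The equations

$$H(E(w),w)=F^n(w),\qquad E(H(y,w))=B(y,X)$$

hold denotationally, so they are provable by Lemma 7.4. Rolling the map $w\mapsto(E(w),w)$ around the loop gives

$$(E(\tilde U),\tilde U)=\mu(y,w).\big(B(y,X),H(y,w)\big).$$

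The first component does not involve $w$, so $E(\tilde U)=\mu y.B(y,X)$ by Bekič.

*Testing.* Choose $D$ with $\widehat D(a)=(\mathsf{code}(h(u)),\mathsf{code}(z))$, where $\mathsf{dec}(a)=(u,z)$. Then $\widehat D(a)$ is good exactly when $\mathsf{dec}(a)\in I$. Since $I$ is invariant and contains $w_0$, condition (4) of Definition 7.6 holds for any test data.

Blocks consisting of a numeral and its bitwise complement form an antichain. Incrementing modulo $4^n$ on this antichain therefore extends to a monotone function $\widehat G$. Let $\theta$ be a closed circuit listing these blocks in order, and let $\theta'=\triangleright^n\theta$. All monitored wires are now closed, and they produce an accepted prefix. By (Test) with input $X$ and Lemma 7.1, there is an $N$ such that

$$\ell_N\sqcap D(E(\tilde U))^1=\ell_N\sqcap D(E(\tilde U))^2.\tag{7.2}$$

*Recovering every tick.* Choose $j_0\ge3$ with $(j_0-1)n\ge N$. For a tick $t$ in block $j\ge j_0$, put $t_0=(j-3)n$. Define windowed circuits $K$ and $R$ by

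$$K(w)(t)=w(t_0)\cdot m(t_0)\cdots m(t-1),\qquad R(v)(t)=\mathsf{dec}(v_{j-1})\cdot m(t_0)\cdots m(t-1),$$

where $R$ uses the action on $\mathbf V^Q$. Before block $j_0$, let them instead apply $m(0)\cdots m(t-1)$ to $w_0$ and to $h(s)$ respectively.

Block $j-1$ of $D(E(r^nw))$ codes $h(w^1(t_0))$ and $w^2(t_0)$, and $h$ commutes with the action. So Lemma 7.4 gives

$$R\big(\ell_N\sqcap D(E(r^nw))^1\big)=h(K(w)^1),\qquad R\big(\ell_N\sqcap D(E(r^nw))^2\big)=K(w)^2.$$

Substituting $U$ for $w$ and using (7.2), we obtain $h(K(U)^1)=K(U)^2$.

It remains to show that $K(U)=U$. Let $F_0(w)=r(w\cdot m)$. By Lemma 7.4, $K(w)=\bigsqcup_i\big(k_i\sqcap F_0^{d_i}(w)\big)$, where the $k_i$ are closed Boolean circuits partitioning the ticks. We use depth $j_0n$ before block $j_0$, and depth $3n+i$ at position $i$ of each later block. Unfolding gives $F_0^{d_i}(U)=U$, and Lemma 7.4 gives $\bigsqcup_i(k_i\sqcap w)=w$. Hence $K(U)=U$. □

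**Corollary 7.8.** $\mathbf{SCirc}_\Sigma/{\approx}\;\cong\;\mathbf{SCirc}_\Sigma/\mathcal U\;\cong\;\mathbf{SCirc}_\Sigma/\mathcal E\;\cong\;\mathbf{SCirc}_\Sigma/\mathcal F$.

# 8 Conclusion

## 8.1 Summary of contributions

For every functionally complete interpretation with finitely many primitives, including Belnap logic, the possibilities are as follows.

| Permitted laws | Is there a finite complete theory? |
|---|---|
| Equations | No (Corollary 6.7) |
| Equations, sequential schemata and (Park) | No (Corollary 6.7) |
| Equations, sequential and combinational schemata | Yes (Theorem 7.7) |
| Equations and (Uni) | Yes (Theorem 4.4) |

## 8.2 Future work

The schema (Test) settles an existence question, but it is large and its use involves an exhaustive check. The theories $\mathcal U$ and $\mathcal E$ are better suited to reasoning by hand, and we do not know whether a much smaller schema could replace (Test). We also leave open the case of interpretations that are not functionally complete.

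# References

[AFI98] L. Aceto, W. Fokkink, A. Ingólfsdóttir. On a question of A. Salomaa: the equational theory of regular expressions over a singleton alphabet is not finitely based. *Theoret. Comput. Sci.* 209, 1998.

[Bak77] K. A. Baker. Finite equational bases for finite algebras in a congruence-distributive equational class. *Adv. Math.* 24, 1977.

[BDR24] F. Bonchi, E. Di Lavore, M. Román. Effectful Mealy machines. arXiv:2410.10627.

[BÉ93] S. L. Bloom, Z. Ésik. *Iteration Theories*. Springer, 1993.

[BKK+26] K. Batz, B. L. Kaminski, L. Kehrer, G. Klein, T. Schmid, H. Urbat. The algebra of iterative constructions. arXiv:2605.03176.

[CDD+25] T. Carette, M. de Visme, V. Ducros, V. Lutfalla, E. Moutot. Complete compositional syntax for finite transducers on finite and bi-infinite words. arXiv:2502.06450.

[Con71] J. H. Conway. *Regular Algebra and Finite Machines*. Chapman and Hall, 1971.

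[Fox76] T. Fox. Coalgebras and Cartesian categories. *Comm. Algebra* 4, 1976.

[GKS26] D. R. Ghica, G. Kaye, D. Sprunger. A complete theory of digital circuits: denotational, operational, and algebraic semantics. *Log. Methods Comput. Sci.* 22(2), 2026. arXiv:2201.10456.

[Has97] M. Hasegawa. Recursion from cyclic sharing: traced monoidal categories and models of cyclic lambda calculi. *TLCA*, 1997.

[Kay24] G. Kaye. *Foundations of Digital Circuits*. PhD thesis, University of Birmingham, 2024. arXiv:2502.08497.

[Koz94] D. Kozen. A completeness theorem for Kleene algebras and the algebra of regular events. *Inform. and Comput.* 110, 1994.

[Kro91] D. Krob. Complete systems of B-rational identities. *Theoret. Comput. Sci.* 89, 1991.

[MPC95] Mathematics of Program Construction Group. Fixed-point calculus. *Inform. Process. Lett.* 53, 1995.

[PZ23] R. Piedeleu, F. Zanasi. A finite axiomatisation of finite-state automata using string diagrams. *Log. Methods Comput. Sci.* 19(1), 2023.

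[Red64] V. N. Redko. On defining relations for the algebra of regular events. *Ukrain. Mat. Zh.* 16, 1964.

[Sal66] A. Salomaa. Two complete axiom systems for the algebra of regular events. *J. ACM* 13, 1966.

[SP00] A. Simpson, G. Plotkin. Complete axioms for categorical fixed-point operators. *LICS*, 2000.

[Zho09] H. Zhou. Retiming and resynthesis with sweep are complete for sequential transformation. *FMCAD*, 2009.
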